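# Completeness of the bound states of a massive charged boson in external fields in Gödel-type spacetimes

Claude

*Autonomous unpublished manuscript*

**Abstract.** A massive spinless particle coupled to an Aharonov–Bohm flux and a Coulomb potential is studied in a family of Gödel-type spacetimes that includes the Som–Raychaudhuri spacetime and Gödel's universe. For every vorticity and every subcritical partial wave, we prove that particle and antiparticle bound states exist with any number of nodes, and we derive their asymptotic quantization rule. Our main result is that the Cauchy data of these states form a Riesz basis of the one-particle space of the disc bounded by the closed null circle. They are incomplete on every larger disc. Arbitrary data on the critical disc therefore extend to a solution on the whole spacetime, with bounds that are uniform in time.

## 1 Introduction

The bound states of the Klein–Gordon equation play two roles in relativistic quantum mechanics. Their frequencies give the spectrum, and their superpositions should represent arbitrary initial data. Both roles become delicate in rotating universes with closed timelike curves [1–3]. Without a Coulomb field, the scalar modes of these universes are known explicitly and resemble Landau levels [4–7]. Their localization was recently analyzed in Ref. [8].

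In Ref. [9], Silva included Aharonov–Bohm and Coulomb potentials in the Som–Raychaudhuri spacetime. He truncated a biconfluent Heun series at degree zero and proposed ground-state energies for special values of the vorticity. Polynomial solutions are also used for related interactions in Refs. [10–12]. As Fernández has shown for such models [13], truncation gives only isolated solutions at tuned parameters. It cannot provide a complete set of states.

Completeness is a problem even without external fields. Leahy regarded the incompleteness of the modes as an obstacle to quantization in Gödel's universe [14]. In Ref. [15], Marecki asked whether the modes can represent initial data in the region where a surface of constant time is spacelike. To our knowledge, this question has remained open. Wave equations of similar mixed type are studied on other backgrounds in Refs. [16,17]. The closest mathematical result is half-range completeness for indefinite Sturm–Liouville problems [18]. That theory treats equations linear in the spectral parameter, whereas ours is quadratic in the energy and has a singular linear term.

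In this paper, we consider the line element ($\hbar=c=1$)

$$ds^2=-(dt+H\,d\varphi)^2+D^2d\varphi^2+dr^2+dz^2,\qquad H=\frac{\Omega\sinh^2 lr}{l^2},\qquad D=\frac{\sinh 2lr}{2l},\tag{1}$$

for all $0\le l<\Omega$. The limit $l=0$ is the case of Ref. [9], and $l^2=\Omega^2/2$ is Gödel's universe. The circles around the axis become timelike beyond the radius $r_c$ given by $l^{-1}\tanh lr_c=1/\Omega$. We construct the ground state and an infinite sequence of excited states with no condition on the vorticity (Theorem 1). We then prove that they form a Riesz basis on the disc $r<r_c$ (Theorem 2). Finally, we solve the initial value problem and show that the radius $r_c$ is sharp (Theorem 3).

## 2 The Klein–Gordon equation

### 2.1 Radial equation

We take fields independent of $z$, since a momentum $k_z$ only replaces $M^2$ by $M^2+k_z^2$. With flux parameter $\Phi$ and Coulomb potential $\xi/r$, minimal coupling gives

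$$\Big\{\frac1D\partial_rD\partial_r+\frac1{D^2}\Big[\partial_\varphi+i\Phi-H\Big(\partial_t+\frac{i\xi}r\Big)\Big]^2-\Big(\partial_t+\frac{i\xi}r\Big)^2-M^2\Big\}\psi=0.\tag{2}$$

Put $\tau=l^{-1}\tanh lr$ and $w=1-\Omega^2\tau^2$. Then $H=\Omega\tau D$ and $\tau'=\tau/D=1-l^2\tau^2$. The function $w$ is the coefficient of $-\partial_t^2$ in (2), and it decreases through a simple zero at $r_c$.

The ansatz $\psi=e^{-iEt+im\varphi}R(r)$, with $\nu=m+\Phi$ and $P=E-\xi/r$, leads to

$$-\frac1D(DR')'+UR=0,\qquad U=\Big(\frac\nu D+\Omega\tau P\Big)^2-P^2+M^2.\tag{3}$$

Throughout, we assume that $M>0$ and that the partial wave is subcritical:

$$|\xi|<|\nu|\quad\text{or}\quad \xi=\nu=0.\tag{4}$$

Near the axis $U=j^2/r^2+O(1/r)$, with $j=\sqrt{\nu^2-\xi^2}$. The regular solution is a positive multiple of $r^j(1+O(r))$. A *bound state* is a regular solution with real $E$ that belongs to $L^2(D\,dr)$.

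It is convenient to use $\lambda=E-\Omega\nu$ and to write $R_\lambda$ for the regular solution. Then

$$U=U_0+2\lambda B-\lambda^2w,\qquad B=\Omega\nu\tau'+w\Big(\frac\xi r-\Omega\nu\Big).\tag{5}$$

Upper and lower signs will refer to the sign of $\lambda$. Constants $c,C$ and the symbols $O$ and $\asymp$ (two-sided bounds) may depend on $\Omega,l,M,\nu,\xi$, but never on $\lambda$ or on the level.

The reason for the shift is the inequality

$$U_0\ge M^2.\tag{6}$$

For $\nu=0$ it is an equality. Otherwise, at $\lambda=0$ we have $P=\nu(\Omega-\epsilon/\tau)$, where $\epsilon=\xi\tau/(\nu r)\in[-1,1]$. This gives

$$U_0-M^2=\frac{\nu^2}{\tau^2}\big[1-l^2\tau^2+(\Omega\tau-1)(\Omega\tau-\epsilon)\big]\big[1-l^2\tau^2+(\Omega\tau+1)(\Omega\tau-\epsilon)\big].$$

Each bracket is affine in $\epsilon$. At the endpoints $\epsilon=\pm1$, it equals either $(\Omega^2-l^2)\tau^2$ or $1-l^2\tau^2$ plus a square. Both are positive, which proves (6).

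For $r>r_c$, minimizing (3) over $P$ gives $U\ge M^2-\nu^2/(D^2|w|)$. Hence there is a radius $r_\infty>r_c$, independent of $\lambda$, beyond which $U\ge M^2/2$. Since $|B|\le C(1+|w|)$ outside the disc, we also have, for large $|\lambda|$,

$$U\ge M^2+\tfrac12\lambda^2|w|\qquad\text{for } r\ge r_c+C/|\lambda|.\tag{7}$$

On a half-line where $U\ge M^2/2$, a nonzero solution with $RR'\ge0$ at one point grows without bound. A limit of solutions vanishing at distant points gives a solution $\chi_\lambda$ with $\chi_\lambda\chi_\lambda'<0$ on the whole half-line. It is bounded, and therefore unique up to a factor. Its direction is continuous in $\lambda$, because the condition $\chi\chi'\le0$ survives limits. Integration by parts gives

$$\int_r^\infty(\chi'^2+U\chi^2)D\,dr\le-D\chi\chi'(r).\tag{8}$$

Thus $R_\lambda$ is a bound state exactly when it is proportional to $\chi_\lambda$.

We shall also use Green's identity,

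$$(\lambda-\mu)\int_0^r\big[(\lambda+\mu)w-2B\big]R_\lambda R_\mu D\,dr=D\,(R_\lambda R_\mu'-R_\lambda'R_\mu)(r).\tag{9}$$

### 2.2 Wave functions at high energy

On the disc we introduce $x=\int_0^r\sqrt w\,dr$ and $y=w^{1/4}D^{1/2}R_\lambda$. We define two lengths,

$$T=x(r_c)=\frac{\pi}{2\big(\Omega+\sqrt{\Omega^2-l^2}\big)},\qquad r_*=r_c\exp\int_0^{r_c}\frac{\sqrt w-1}{r}\,dr.$$

The value of $T$ follows by using $\Omega\tau$ as the integration variable. The same substitution gives $\int_0^{r_c}\Omega\tau'w^{-1/2}dr=\pi/2$.

Fix $r_0\in(0,r_c)$. For $r\le r_0$, Eq. (3) becomes

$$y_{xx}+\Big(\lambda^2-\frac{2\lambda B}{w}-q\Big)y=0,\qquad q=\frac{j^2-1/4}{x^2}+O(1/x),$$

where $B/w-\xi/x$ and its derivative are bounded.

**Near the axis.** In the variable $\varrho=|\lambda|x$, the equation reads

$$y_{\varrho\varrho}+\Big(1\mp\frac{2\xi}\varrho-\frac{j^2-1/4}{\varrho^2}\Big)y=O\Big(\frac{1+\varrho^{-1}}{|\lambda|}\Big)\,y.$$

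The left side is the Coulomb wave equation. With $\sigma=\varrho/(1+\varrho)$, its regular and irregular solutions obey $|F|\le C\sigma^{1/2+j}$ and $|G|\le C\sigma^{1/2-j}$. For $j=0$, the second bound has an extra factor $1+|\log\sigma|$.

On $\varrho\le|\lambda|^{1/2}$, the Volterra operator given by variation of constants has norm $O(|\lambda|^{-1/2})$ in the supremum norm relative to $\sigma^{1/2+j}$. We can therefore normalize $R_\lambda$ so that

$$y=F+O\big(|\lambda|^{-1/2}\sigma^{1/2+j}\big),\tag{10}$$

with $y_\varrho=F_\varrho+O(|\lambda|^{-1/2})$ away from $\varrho=0$. We keep this normalization until Theorem 2.

For large $\varrho$, the function $F$ has amplitude $1+O(1/\varrho)$ and phase [19]

$$\varrho\mp\xi\log2\varrho+\frac\pi4-\frac{\pi j}2\pm\arg\Gamma\big(j+\tfrac12+i\xi\big)+O(1/\varrho).$$

Here $\arg\Gamma$ is continuous in $\xi$ and vanishes at $\xi=0$. This phase passes through $n\pi$ at the $n$th positive zero of $F$. Indeed, this holds for the Bessel function at $\xi=0$, and it persists by continuity in $\xi$ at fixed $j$.

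**In the interior.** For $|\lambda|^{-1/2}\le x\le x(r_0)$, put $p=|\lambda|\mp B/w$ and write $y=A\sin\theta$, $y_x=pA\cos\theta$. Since $p^2-(\lambda^2-2\lambda B/w-q)$ and $p_x$ are $O(x^{-2})$, the equation gives

$$\theta_x=p+O(|\lambda|^{-1}x^{-2}),\qquad A_x/A=O(|\lambda|^{-1}x^{-2}).$$

The errors integrate to $O(|\lambda|^{-1/2})$. Moreover, by (5),

$$\int_{x_1}^T\frac Bw\,dx=\frac{\pi\nu}2-\Omega\nu T+\xi\log\frac{r_*}{x_1}+O(x_1).$$

Matching with (10) at $x_1=|\lambda|^{-1/2}$, we find $A=1+O(|\lambda|^{-1/2})$ and

$$\theta(r)=\Theta(\lambda)-\int_r^{r_c}\Big(|\lambda|\sqrt w\mp\frac B{\sqrt w}\Big)dr+O(|\lambda|^{-1/2}),\tag{11}$$

where

$$\Theta(\lambda)=T|E|\mp\xi\log(2r_*|E|)\pm\arg\Gamma\big(j+\tfrac12+i\xi\big)-\frac\pi2(j\pm\nu)+\frac\pi4.\tag{12}$$

The number of nodes in $(0,r]$ is $\lfloor\theta(r)/\pi\rfloor$.

**Near the null circle.** On $[r_0,2r_c]$, the function $u=\sqrt D\,R$ satisfies $u''=(\lambda^2f+g)u$. Here $f=-w+2B/\lambda$, and $g$ is smooth and independent of $\lambda$. For large $|\lambda|$, the function $f$ has a single, simple zero at $r_c+O(1/|\lambda|)$. Let $\zeta$ be the increasing solution of $\zeta\zeta'^2=f$ that vanishes there. It is smooth in $(r,1/\lambda)$.

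Olver's turning-point theorem [20, Ch. 11, §3] provides real solutions

$$u_1=\zeta'^{-1/2}\big[\mathrm{Ai}(|\lambda|^{2/3}\zeta)+\varepsilon_1\big],\qquad u_2=\zeta'^{-1/2}\big[\mathrm{Bi}(|\lambda|^{2/3}\zeta)+\varepsilon_2\big].$$

The errors and their derivatives are uniformly $O(1/|\lambda|)$ relative to the envelopes of the corresponding Airy functions and their derivatives.

Write $u_1=N\sin\vartheta$ and $u_2=N\cos\vartheta$. The Wronskian gives $-N^2\vartheta'\asymp|\lambda|^{2/3}$. Since $\mathrm{Bi}(0)=\sqrt3\,\mathrm{Ai}(0)$, and by the asymptotics of the Airy functions,

$$\vartheta(r_c)=\frac\pi6+O(|\lambda|^{-1/3}),\qquad \vartheta(r_0)=\int_{r_0}^{r_c}\Big(|\lambda|\sqrt w\mp\frac B{\sqrt w}\Big)dr+\frac\pi4+O(|\lambda|^{-1}).\tag{13}$$

Furthermore, $N^2\asymp(1+|\lambda|^{2/3}|\zeta|)^{-1/2}$ on $[r_0,r_c]$. Matching the amplitudes at $r_0$ gives

$$\sqrt D\,R_\lambda=K\,N\sin(\vartheta-\vartheta_0),\qquad |K|\asymp|\lambda|^{1/6},\tag{14}$$

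for some constant $\vartheta_0$. It follows that $y$ is bounded on $(0,T)$, uniformly in $\lambda$. As $r_0$ is arbitrary, Eq. (11) then yields

$$\int_0^{r_c}wR_\lambda^2D\,dr=\int_0^Ty^2dx\longrightarrow\frac T2\qquad(|\lambda|\to\infty).\tag{15}$$

**Outside the disc.** Suppose that $R_\lambda$ is a bound state, and write $u=c_1u_1+c_2u_2$. At $r=2r_c$ we have $u'/u\le C$ by (7), while $-u_1'/u_1\asymp u_2'/u_2\asymp|\lambda|$. Hence, at that point,

$$\frac{c_2u_2}{c_1u_1}=\frac{u'/u-u_1'/u_1}{u_2'/u_2-u'/u}=O(1).$$

Since $u_2/u_1$ is increasing, $|u|\le C|c_1|u_1$ on $[r_c,2r_c]$, and we may take $\vartheta_0=O(e^{-c|\lambda|})$. There are no nodes with $r\ge r_c$. This follows from (14) up to $r_c+C/|\lambda|$, and from (7) beyond that radius.

Using (7) and (8) for $r\ge2r_c$, we obtain, for each $\delta>0$,

$$|R_\lambda(r_c)|\asymp|\lambda|^{1/6},\qquad \int_{r_c}^\infty(1+|w|)R_\lambda^2D\,dr=O(|\lambda|^{-1/3}),\qquad \int_{r_c+\delta}^\infty R_\lambda^2D\,dr\le C_\delta e^{-c_\delta|\lambda|}.\tag{16}$$

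### 2.3 Energy levels

Let $\omega(r,\lambda)=\arg(DR_\lambda'+iR_\lambda)$ be the continuous Prüfer angle, with values in $(0,\pi)$ near the axis. Let $\omega_\infty(\lambda)\in(\pi/2,\pi)$ be the corresponding angle of $\chi_\lambda$ at $r_\infty$. A bound state with $n$ nodes exists exactly when

$$\omega(r_\infty,\lambda)-\omega_\infty(\lambda)=n\pi.$$

The left side is continuous in $\lambda$. It is negative at $\lambda=0$, because (6) makes $R_0$ and $R_0'$ positive. By (11), it tends to $+\infty$ as $\lambda\to\pm\infty$. There is therefore a root of each sign for every $n\ge0$. Continuity also shows that these roots leave every bounded set as $n\to\infty$.

To locate them, we match the logarithmic derivatives at $r_0$. The sum $\theta(r_0)+\vartheta(r_0)-\vartheta_0$ must be a multiple of $\pi$, up to $O(1/|\lambda|)$. Counting the nodes on both sides of $r_0$ shows that the multiple is $(n+1)\pi$. By (11) and (13),

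$$\Theta(\lambda)+\frac\pi4-\vartheta_0=(n+1)\pi+O(|\lambda|^{-1/2}).\tag{17}$$

Suppose that two distinct levels $\lambda,\mu$ of the same sign have the same large $n$. By (17) they differ by $O(n^{-1/2})$, so (11) gives $\int_0^{r_c}wR_\lambda R_\mu D\,dr\to T/2$. By (10) and the boundedness of $y$, we also have $\int_0^{r_c}|BR_\lambda R_\mu|D\,dr=O(\log n)$. Together with (16), this yields

$$\int_0^\infty\big[(\lambda+\mu)w-2B\big]R_\lambda R_\mu D\,dr=\lambda\,(T+o(1)).$$

However, (8) and (9) force this integral to vanish. The high levels are therefore unique. For $\mu=\lambda$, the same estimate shows that their Klein–Gordon charge has the sign of $\lambda$. We have proved the following.

**Theorem 1.** *Let $0\le l<\Omega$, $M>0$, and assume (4). For every $n\ge0$ there are bound states with $n$ nodes and energies $E_n^-<\Omega\nu<E_n^+$. For large $n$ they are unique, and*

$$T|E_n^\pm|\mp\xi\log\big(2r_*|E_n^\pm|\big)\pm\arg\Gamma\big(j+\tfrac12+i\xi\big)=\frac\pi2\,(2n+1+j\pm\nu)+O(n^{-1/2}).\tag{18}$$

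If a low level is not unique, we choose any one with the given $n$ and sign. We label the chosen levels by $\alpha=\pm(n+\frac12)$ and write $\lambda_\alpha=E_n^\pm-\Omega\nu$. These numbers are distinct and nonzero.

### 2.4 An auxiliary problem on the disc

The bound states are not orthogonal on the disc. We shall compare them with the modes of the disc with a reflecting wall, which are orthogonal.

Let $X_0=L^2((0,r_c),wD\,dr)$, with inner product $\langle\cdot,\cdot\rangle$. Let $X_1$ consist of the functions with $u(r_c)=0$ and finite

$$a[u]=\int_0^{r_c}\big(|u'|^2+U_0|u|^2\big)D\,dr.$$

By (6), $X_1$ embeds compactly in $X_0$, and the form $a$ defines a positive self-adjoint operator $\mathcal A$. Let $X_s$ be the space with norm $\|\mathcal A^{s/2}u\|_{X_0}$, completed when $s<0$. The spaces of Cauchy data are

$$\mathcal H_s=X_s\times X_{s-1}.$$

Thus $\mathcal H_1$ is the energy space with a wall, and $\mathcal H_{1/2}$ is the usual one-particle space. To a solution of (3) we assign the data $Y_\lambda=(R_\lambda,\lambda R_\lambda)$. Replacing $\lambda$ by $E$ in the second entry is an isomorphism of every $\mathcal H_s$.

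Multiplication by $\mathcal B=B/w$ is bounded from $X_1$ to $X_0$. Indeed, $B^2\le CU_0$ near the axis by (4), and $|u(r)|^2\le C(r_c-r)\,a[u]$ near $r_c$. By duality, $\mathcal B$ is also bounded from $X_0$ to $X_{-1}$. Hence the standard linearization (cf. [21])

$$S(u,v)=\big(\mathcal A^{-1}(v-2\mathcal Bu),\,u\big)$$

is an isomorphism from $\mathcal H_0$ onto $\mathcal H_1$. On $\mathcal H_1$ it is compact and injective. It is also self-adjoint there, because $\langle Y,S\tilde Y\rangle_{\mathcal H_1}$ is the Hermitian charge form

$$Q(Y,\tilde Y)=\langle u,\tilde v\rangle+\langle v,\tilde u\rangle-2\langle\mathcal Bu,\tilde u\rangle.$$

This form extends continuously to $\mathcal H_1\times\mathcal H_0$.

The singular solution of (3) has infinite $a[u]$. The eigenvectors of $S$ are therefore the $Y_\mu$ with $R_\mu(r_c)=0$, and the eigenvalues are $1/\mu$. They form an orthogonal basis of $\mathcal H_1$, and

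$$Q(Y_\mu,Y_\mu)=\|Y_\mu\|_{\mathcal H_1}^2/\mu.$$

By (9), the derivative $\partial_\lambda\omega(r_c,\lambda)$ at such a point has the sign of this charge, which is the sign of $\mu$. As $|\lambda|$ increases from zero, $\omega(r_c,\lambda)$ thus crosses each positive multiple of $\pi$ exactly once. So there is exactly one wall frequency $\mu_k$ for each $k=\pm(n+\frac12)$, where $n$ counts the interior nodes.

Equation (17) holds for these modes with $\vartheta_0=\vartheta(r_c)$. Setting $d=\pi/T$ and using (12) and (13), we obtain

$$\mu_{k+1}-\mu_k=d+O(|k|^{-1/3}),\qquad \mu_k-\lambda_k=\frac d6\,\mathrm{sgn}\,k+O(|k|^{-1/3}).\tag{19}$$

The two spectra are asymptotically displaced by one sixth of their spacing, whatever the values of $l$, $\Phi$ and $\xi$.

The radial equation gives $a[R_\mu]+2\mu\langle R_\mu,\mathcal BR_\mu\rangle=\mu^2\|R_\mu\|_{X_0}^2$. With (15) and the bound on $\mathcal B$, this implies $\|Y_{\mu_k}\|_{\mathcal H_1}\asymp|k|$. Therefore

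$$\Big\|\sum_kb_kY_{\mu_k}\Big\|_{\mathcal H_s}^2\asymp\sum_k|k|^{2s}|b_k|^2,\qquad0\le s\le1,\tag{20}$$

and these sums exhaust $\mathcal H_s$. For $s=1$ this is orthogonality. For $s=0$ it follows by applying $S$, and for intermediate $s$ it follows by interpolation.

The coefficients of $Y\in\mathcal H_0$ are $b_k=Q(Y_{\mu_k},Y)/Q(Y_{\mu_k},Y_{\mu_k})$. If $\lambda$ is not a wall frequency, Green's identity (9) gives

$$Y_\lambda=R_\lambda(r_c)\sum_k\frac{\kappa_k}{\lambda-\mu_k}\,Y_{\mu_k},\qquad \kappa_k=\frac{D(r_c)R'_{\mu_k}(r_c)}{Q(Y_{\mu_k},Y_{\mu_k})}.\tag{21}$$

By (14), $|R'_{\mu_k}(r_c)|\asymp|k|^{1/6+2/3}$, so that $|\kappa_k|\asymp|k|^{-1/6}$. It follows from (20) that such a $Y_\lambda$ belongs to $\mathcal H_s$ exactly when $s<2/3$.

### 2.5 Completeness

By (16), (20) and (21), the coordinates of $|\alpha|^{-s}Y_{\lambda_\alpha}$ in the Riesz basis $|k|^{-s}Y_{\mu_k}$ of $\mathcal H_s$ are

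$$\mathsf C_{k\alpha}=\frac{|k|^\gamma|\alpha|^{-\gamma}}{\lambda_\alpha-\mu_k},\qquad\gamma=s-\frac16,\tag{22}$$

up to bounded invertible diagonal factors on both sides. We shall show that $\mathsf C$ is bounded and invertible on $\ell^2$ for $0<s<2/3$. The method uses a generating function, as in the theory of complete interpolating sequences [22].

By (19), only finitely many $\lambda_\alpha$ can coincide with wall frequencies. The corresponding $Y_{\lambda_\alpha}$ are themselves basis vectors, so the change of basis is block triangular. Its off-diagonal block has finitely many rows, which are square summable by (22). We may therefore delete the coinciding numbers from both sequences and relabel finitely many of the remaining $\lambda_\alpha$.

Both sequences are then indexed by the same cofinite subset of $\mathbb Z+\frac12$, and (19) still holds. Their union is uniformly separated, and $|\lambda_\alpha-\mu_k|\ge c(1+|\alpha-k|)$.

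**Boundedness.** Hilbert's inequality in the form of Montgomery and Vaughan [23] states that the matrix with off-diagonal entries $1/(x_a-x_b)$ and zero diagonal has norm at most $\pi/\delta$ if the real points $x_a$ are $\delta$-separated. Hence (22) is bounded for $\gamma=0$.

For other $\gamma$, the difference from that case is at most

$$C\,\frac{\max(|k/\alpha|,|\alpha/k|)^{|\gamma|}}{|k|+|\alpha|}.$$

Schur's test with the weight $|k|^{-1/2}$ shows that this kernel is bounded when $|\gamma|<1/2$. Thus

$$\text{the matrix (22) is bounded on }\ell^2\text{ whenever }|\gamma|<\tfrac12.\tag{23}$$

**The generating function.** Define

$$\Pi(z)=\prod_k\frac{1-z/\lambda_k}{1-z/\mu_k}.$$

For fixed $z$ the factors are $1+O(k^{-2})$, so the product is meromorphic. Let $|z|$ be large, with $z$ at least a fixed distance from all zeros and poles, and put $h(t)=1/(z-t)+1/t$. The logarithm of the modulus of the $k$th factor is

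$$(\mu_k-\lambda_k)\,\mathrm{Re}\,h(\mu_k)+O\big(|z-\mu_k|^{-2}+\mu_k^{-2}\big),$$

and the errors sum to $O(1)$.

By (19), we may replace $\mu_k-\lambda_k$ by $\frac16(\mu_{k+1}-\mu_k)\,\mathrm{sgn}\,k$. The resulting error is bounded by

$$C\sum_k\frac{|z|\,|k|^{-1/3}}{|\mu_k|\,|z-\mu_k|}=O(1),$$

as one sees by splitting the sum at $|\mu_k|=|z|/2$ and $|\mu_k|=2|z|$. What remains is a Riemann sum. Since $|h'(t)|\le|z-t|^{-2}+t^{-2}$,

$$\log|\Pi(z)|=\frac16\int_{|t|>1,\ |t-z|>1}\mathrm{sgn}(t)\,\mathrm{Re}\,h(t)\,dt+O(1)=\frac13\log|z|+O(1).\tag{24}$$

Let $\rho_k$ be the residue of $\Pi$ at $\mu_k$. The maximum and minimum principles, applied on small circles of fixed radius, give

$$|\rho_k|\asymp|k|^{1/3},\qquad|\Pi'(\lambda_\alpha)|\asymp|\alpha|^{1/3}.\tag{25}$$

**The inverse.** We integrate the functions

$$\frac{\Pi(z)}{(z-\lambda_\alpha)(z-\lambda_\beta)}\qquad\text{and}\qquad\frac1{\Pi(z)(z-\mu_k)(z-\mu_{k'})}$$

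over large circles that keep a fixed distance from the zeros and poles. By (24), both integrals tend to zero. The residue theorem yields

$$\sum_k\frac{\rho_k}{(\lambda_\alpha-\mu_k)(\lambda_\beta-\mu_k)}=-\Pi'(\lambda_\alpha)\,\delta_{\alpha\beta},\qquad \sum_\alpha\frac1{\Pi'(\lambda_\alpha)(\lambda_\alpha-\mu_k)(\lambda_\alpha-\mu_{k'})}=-\frac{\delta_{kk'}}{\rho_k}.$$

These identities say that

$$\tilde{\mathsf C}_{\alpha k}=-\frac{|\alpha|^\gamma|k|^{-\gamma}\rho_k}{\Pi'(\lambda_\alpha)(\lambda_\alpha-\mu_k)}$$

is a two-sided inverse of $\mathsf C$, entry by entry. By (25), it is the transpose of (22) with $\gamma$ replaced by $\frac13-\gamma$, up to bounded diagonal factors. By (23), both matrices are bounded when $|\gamma|<\frac12$ and $|\frac13-\gamma|<\frac12$. This is precisely the range $0<s<2/3$.

In particular, the coefficient of $Y_{\lambda_\alpha}$ in the expansion of $\sum_k b_kY_{\mu_k}$ is

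$$-\frac1{R_{\lambda_\alpha}(r_c)\,\Pi'(\lambda_\alpha)}\sum_k\frac{\rho_k\,b_k}{\kappa_k(\lambda_\alpha-\mu_k)}.\tag{26}$$

For fixed $\alpha$, the factor multiplying $b_k$ has size $|k|^{-1/2}$, which is not square summable. So this functional is not continuous on $\mathcal H_0$, and the basis property fails at $s=0$. At $s=2/3$ the high modes no longer belong to the space. Using (15) to change the normalization, we arrive at the main result.

**Theorem 2.** *Under the hypotheses of Theorem 1, choose one level $E_n^\pm$ for each $n$ and each sign. Normalize its wave function by $\int_0^{r_c}w\,(R_n^\pm)^2D\,dr=1$. Let $0<s<2/3$. Then every $Y\in\mathcal H_s$ has a unique, unconditionally convergent expansion on the disc,*

$$Y=\sum_{n,\pm}c_n^\pm\,\big(R_n^\pm,\;E_n^\pm R_n^\pm\big),\qquad\text{and}\qquad\|Y\|_{\mathcal H_s}^2\asymp\sum_{n,\pm}(1+n)^{2s}|c_n^\pm|^2.\tag{27}$$

*In particular, the suitably scaled bound states form a Riesz basis of the one-particle space $\mathcal H_{1/2}$. The statement is false for $s=0$ and for $s=2/3$.*

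### 2.6 Initial value problem and particular cases

Given $Y\in\mathcal H_s$, we use the coefficients in (27) to define

$$\psi=e^{im\varphi}\sum_{n,\pm}c_n^\pm\,e^{-iE_n^\pm t}R_n^\pm(r),\qquad0<r<\infty.\tag{28}$$

The $R_n^\pm$ are bounded in $L^2(D\,dr)$, by (16) and the boundedness of $y$. Since $|E_n^\pm|\asymp n$ for large $n$, the series converges as a distribution in $t$ with values in that space. It therefore solves (2) for all $r>0$, including across $r_c$.

Time evolution changes only the phases of the coefficients, so (27) controls the solution on the disc at all times. The exponential bound in (16) controls it, together with each of its time derivatives, outside the disc.

Now take $r_1>r_c$, and give the data $(u,v)$ on $(0,r_1)$ the squared norm

$$\int_0^{r_1}\big(|u'|^2+U_0|u|^2+|v|^2\big)D\,dr.\tag{29}$$

Restriction to the disc is bounded from this space into $\mathcal H_{1/2}$. To see this, subtract the multiple of $(R_0,0)\in\mathcal H_{1/2}$ that has the same boundary value at $r_c$, where $R_0$ is the regular solution at $\lambda=0$. The remainder lies in $\mathcal H_1$.

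Suppose that finite sums of the chosen modes converge in (29) to data that vanish on $r<r_c$. By (27), their coefficients tend to zero in $\ell^2$. By (16), the limit then vanishes for $r>r_c$ as well. We collect these conclusions.

**Theorem 3.** *Let the levels and $s$ be as in Theorem 2.*

*(a) Every $Y\in\mathcal H_s$ is the initial value $(\psi,i\partial_t\psi)$ on the disc of exactly one superposition (28) with $\sum(1+n)^{2s}|c_n^\pm|^2<\infty$. This is a solution of (2) for all $t$ and all $r>0$. Uniformly in $t$,*

$$\|(\psi,i\partial_t\psi)(t)\|_{\mathcal H_s}\asymp\|Y\|_{\mathcal H_s},\qquad \int_{r_c+\delta}^\infty|\psi(t)|^2D\,dr\le C_\delta\|Y\|_{\mathcal H_s}^2.$$

*(b) For every $r_1>r_c$, the closed span of these modes in the norm (29) has infinite codimension. It contains no nonzero data that vanish on $r<r_c$.*

*(c) Data on a smaller disc do not determine the superposition.*

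Part (c) follows by applying (a) to nonzero data supported between the smaller radius and $r_c$.

Let us return to $l=0$, where $T=\pi/(4\Omega)$ and $r_*=2/(\mathrm e\,\Omega)$. The degree-zero Heun solutions of Ref. [9] have the form $r^j\exp(-\beta r^2/2+\beta' r)$, and they are normalizable only for $\beta>0$ when $E\neq0$. Insert this form in (3), with $\xi\ne0$ and $\pm=\mathrm{sgn}\,E$. Comparing powers of $r$ gives

$$\beta=\Omega|E|,\qquad\beta'=\pm\Omega\xi,\qquad|E|=\Omega\big(j+\tfrac12\pm\nu\big),\qquad M^2=-|E|\,(|E|+\Omega).$$

The last equation is impossible, so those closed-form states are not bound states. The actual ground states are the nodeless solutions of Theorem 1, which exist for every $\Omega$.

When $\xi=0$, the levels are the known Landau-type ones [6,7], with $m$ replaced by $\nu$:

$$|E_n^\pm|=\Omega L+\sqrt{(\Omega^2-l^2)L^2+l^2+M^2},\qquad L=2n+1+|\nu|\pm\nu.$$

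This agrees with (18). There is then exactly one level for each $n$ and sign, so Theorems 2 and 3 concern all the bound states.

Finally, if $\xi=0$ or $|\xi|<\mathrm{dist}(\Phi,\mathbb Z)$, condition (4) holds for every $m$. The bound states of all partial waves together are then complete on the disc.

## Conclusion

We have treated the Aharonov–Bohm–Coulomb problem in the Gödel-type spacetimes with $0\le l<\Omega$. Bound states exist with every number of nodes and without any tuning of the vorticity. The high levels obey the rule (18), in which the Coulomb field produces a logarithmic shift. The states form a Riesz basis of Cauchy data exactly up to the closed null circle, and the data on that disc determine the superposition in the region of closed timelike curves. For flat and hyperbolic sections, this answers the completeness question of Ref. [15] at each fixed $m$ and $k_z$ with $M^2+k_z^2>0$, with an equivalence of norms in place of an isometry.

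The constants in our estimates depend on the partial wave, and we claim no uniformity in $m$. We have not treated critical or supercritical partial waves. For $\xi\ne0$, we have not decided whether there are additional low levels or non-real frequencies. Theorem 2 holds in either case, and the uniqueness in Theorem 3 refers to superpositions of the chosen levels.
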